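# Fluid Conservation and Interface Roughening at Evaporative Pinning: A Nonlinear Crossover Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an imbibition front with line tension and quenched capillary disorder, held at a height of order $H$ by evaporation. The pressure solves the full Darcy problem under the rough front. Let $1\le\chi<2$ be the roughness exponent of the same line in a uniform pressure gradient; we assume that this exponent exists. We prove that the width, averaged along a slow invasion, is $H^{\gamma+o(1)}$ with $\gamma=2\chi/(2+\chi)$, in sheets as wide as any fixed power of $H$. The roughness stays correlated up to at least $H^{2/(2+\chi)-o(1)}$, far beyond the capillary crossover length $H^{1/2}$. For $\chi=5/4$ we obtain $\gamma=10/13$. This replaces both the value $5/8$ that follows from the capillary length and the value $5/6$ that follows from linearised flow.

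## 1 Introduction

Liquid reaches an imbibition front only by passing through the wet region behind it. Dubé, Rost and Alava [1] argued that this constraint limits roughening. Balancing line tension against the mean pressure gradient, they found a largest correlated length

$$\xi_\times\sim H^{1/2}.\tag{1}$$

They also proposed that evaporation stops the front without otherwise affecting its fluctuations. The exponent in the law $W\sim H^\gamma$, introduced by Amaral et al. [2] for the width of a front pinned by evaporation, would then be $\gamma=\chi/2$.

Phase field simulations support Eq. (1) for moving fronts, with $\chi\simeq1.25$ [3], and it has guided later work [4,5]. The closest study of pinned fronts is Ref. [6], where $\xi_\times$ is found to cross over to a separate pinning length. These treatments rest on linearised flow, scaling arguments and simulation.

Two questions remain. (i) Does fluid conservation bound the width of a very wide front once the flow is treated exactly? (ii) If it does, with which exponent? The second question is pressing because a front with $\chi>1$ has large slopes, so that the flow cannot be linearised.

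Section 2 gives a scaling argument for the answer. Section 3 defines the model and states the theorem, which is proved in Section 4. We close with the limits of the result.

## 2 Macroscopic Features of Evaporative Pinning

This section is heuristic and is not used in the proofs.

### 2.1 Evaporation

Let liquid evaporate at rate $\epsilon$ per unit wet area, so that $\nabla^2p=\epsilon$. A flat front at rest at height $H_p$ carries no flux, and its pressure is at the depinning threshold $f_c$. Hence

$$p(y)=f_c+\tfrac12\epsilon(H_p-y)^2,\qquad H_p\sim\epsilon^{-1/2}.$$

The pressure gradient, on which Eq. (1) depends, vanishes at the front.

### 2.2 Statistical Fluctuations of the Interface

To first order, a deformation $h_k$ lowers the pressure by $\epsilon h_k\tanh(|k|H_p)/|k|$. For a bump of height $W$ and length $\xi$ this is $\epsilon W\xi$. Equating it to the Laplace pressure $W/\xi^2$ gives the pinning length of the linearised theory (cf. [4,6]), $\xi\sim\epsilon^{-1/3}$, and thus $\gamma=2\chi/3$.

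However, liquid also evaporates on its way up the bump, at a cost $\epsilon W^2$ in pressure. This term dominates when $W\gg\xi$. The balance $\epsilon W^2\sim W/\xi^2$, with $W\sim\xi^\chi$ and $\epsilon=H^{-2}$, suggests

$$\xi=H^{2/(2+\chi)},\qquad \gamma=\frac{2\chi}{2+\chi}.\tag{2}$$

From now on Eq. (2) defines $\xi$ and $\gamma$.

## 3 A Model of Slow Imbibition

### 3.1 Lattice Description

The sheet has $L$ columns with periodic boundary conditions. A state is a function $h(x)\in\{0,1,2,\dots\}$. The sites with $1\le y\le h(x)$ are wet, row $0$ is the reservoir, and $(x,h(x))$ is the *top* of column $x$. A subscript $x$ denotes a value at that top.

Let $\nabla^2$ be the lattice Laplacian with all bonds to dry sites removed. For reservoir pressure $P$, Darcy's law and fluid conservation give

$$p=P-\epsilon T,\qquad \nabla^2T=-1\ \text{ on wet sites},\qquad T=0\ \text{ on row }0.$$

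The force on the meniscus in column $x$ is

$$F(x)=p_x+\Delta(h+\theta)(x)+\eta(x,h(x)).$$

Here $\Delta$ is the second difference in $x$. The capillary forces $\eta(x,y)$ are bounded, independent and identically distributed. The offsets $\theta(x)$ of the pores are independent of them and of each other, and uniform on $[0,1)$. A state is *stable* if $F\le0$ everywhere.

Starting from $h=0$, we advance the column with the largest force by one site, recompute $T$, and repeat. This is the extremal rule of invasion models [7]. The resulting sequence of states does not depend on $P$.

Each state is marginally stable at one value of $P$, with $F=0$ at the column that moves next. We use that value unless stated otherwise. At a prescribed $P$, the front stops at the first state of the sequence that is stable at $P$.

With $\langle\cdot\rangle$ the average over columns, we set $\bar h=\langle h\rangle$ and $W=\langle|h-\bar h|\rangle$.

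### 3.2 The Roughness Exponent

Place the same line, now infinite, in a uniform gradient $g$. Let $Z_g=u+\theta$, with $u$ integer valued, be the lowest bounded solution of

$$f_c-gZ_g+\Delta Z_g+\eta(x,u(x))\le0.$$

It exists because a high flat line is a solution, all bounded solutions exceed $-C/g$, and an infimum of solutions is a solution. This is the front pinned by gravity, whose crossover length is $g^{-1/2}$.

We say that the line has roughness exponent $\chi$ if, for some constant $f_c$ and every $q\ge1$, as $g\to0$,

$$\mathbf E|Z_g(0)|^q\le g^{-q\chi/2-o(1)},\qquad \mathbf E\max(Z_g(0),0)\ge g^{-\chi/2+o(1)}.\tag{3}$$

This is the standard scaling at depinning. The second relation follows from the usual shift $g^{1-\chi/2}$ of the mean pinning force. Simulations support both relations [8,9], with $\chi\simeq5/4$ [10].

We assume Eq. (3) with $1\le\chi<2$. It is our only unproved input, and it involves neither flow nor evaporation.

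### 3.3 Results

**Theorem.** Fix $K\ge2$ and $k\ge1$, and let $\epsilon=H^{-2}$ and $H\le L\le H^k$. There is a constant $C_\chi$ such that, for every small $\alpha>0$, the following hold with probability tending to one as $H\to\infty$.

**(a)** Every state with $\bar h\le KH$ has $\max h-\bar h\le H^{\gamma+C_\chi\alpha}$, and hence $W\le2H^{\gamma+C_\chi\alpha}$. This applies in particular to the front stopped at a fixed $P>f_c$, whose mean height is $H\sqrt{2(P-f_c)}+O(H^{\gamma+C_\chi\alpha})$.

**(b)** Let $j\le\xi$ be a fixed positive power of $H$. In every state with $\bar h\le KH$,
$$|h(x+j)-h(x)|\le (j/\xi)^{\chi/2}H^{\gamma+C_\chi\alpha}$$
for all but a fraction $H^{-\alpha}$ of the columns.

**(c)** The average of $W$ over the states with $H\le\bar h\le2H$ is at least $H^{\gamma-C_\chi\alpha}$.

Parts (a) and (b) use only the first relation in Eq. (3). Part (a) excludes $\gamma=2\chi/3$ when $\chi>1$, and part (c) excludes $\gamma=\chi/2$. By part (b), typical height differences at distance $\xi_\times$ are negligible compared with $H^\gamma$.

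## 4 Analysis of the Model: Influence of Fluid Conservation

Put $\lambda=H^\alpha$. For a length $j$ that is a positive power of $H$, put $g_j=j^{-2}$ and $w_j=\lambda j^\chi$. The main scales are

$$g=g_\xi,\qquad w=w_\xi=\lambda H^\gamma,\qquad B=\lambda^3w.$$

Since $\chi\ge1$, they satisfy

$$gw=\epsilon w^2/\lambda,\qquad \epsilon w^3\ge\lambda^3,\qquad \xi\le w.\tag{4}$$

We take $\alpha$ so small that $B\ll H$, and we omit the rounding of lengths to integers. The symbol $\tilde O$ hides constants and powers of $\ln H$.

We consider states with $Y=\max h\le2KH$. The *depth* of a site is $d=Y-y$, and the depth of column $x$ is $d_x=Y-h(x)$.

### 4.1 Capillary Forces

The first lemma combines no passing [11] with statistical tilt symmetry [12]. Related barrier arguments appear in [13].

**Lemma 1.** Fix polynomially many triples $(j,I,\varphi)$, where $I$ is an interval of fewer than $L$ columns and $\varphi$ is a polynomially bounded function on $I$. With probability tending to one, the following hold for all of them.

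**(A)** Let $h$ be stable inside $I$ under pressures $p_x$, and let $m=\min_I(h-\varphi)$. Suppose that $h-\varphi\ge m+w_j$ at both ends of $I$. Then some interior column has
$$h(x)-\varphi(x)\le m+w_j,\qquad p_x\le f_c-\Delta\varphi(x)+g_jw_j.$$

**(B)** Suppose that the invasion starts with $h\le\varphi-w_j$ on $I$, keeps this inequality at both ends, and reaches $h>\varphi+w_j$ somewhere in $I$. Then one of its advances so far was made at an interior column with
$$h(x)\ge\varphi(x)-w_j,\qquad p_x\ge f_c-\Delta\varphi(x)-g_jw_j.$$

*Proof.* Extend $\varphi$ to $\mathbb Z$, and extend the disorder independently outside $I$. Let $u^\varphi$ be the lowest configuration at bounded distance from $\varphi$ that is stable under the auxiliary pressure
$$f_c-\Delta\varphi-g_j(u+\theta-\varphi).$$
Shifting each column by $\varphi(x)$ preserves the law of the disorder, because $\theta$ is uniform. So $u^\varphi+\theta-\varphi$ has the law of $Z_{g_j}$.

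By Eq. (3), Markov's inequality and a union bound, we may assume that $|u^\varphi-\varphi|\le w_j/3$ on $I$. We may assume the same for polynomially many integer shifts of each $\varphi$.

For (A), choose an integer $n\in(m+w_j/3,\,m+w_j/3+1]$ and put $u=u^{\varphi+n}$. Then $u\le\varphi+m+w_j$ on $I$. Thus $u\le h$ at the ends, while $u>h$ at the minimiser of $h-\varphi$.

Replacing $u$ by $\min(u,h)$ on $I$ must therefore destroy its stability. This requires a column with $h(x)<u(x)$ at which $h$ is unstable under the auxiliary pressure. There $p_x$ is below the auxiliary pressure, which is at most $f_c-\Delta\varphi+g_jw_j$.

For (B), take the first advance that violates $h\le u^\varphi$ on $I$. Just before it, $h(x)=u^\varphi(x)$, $\Delta h(x)\le\Delta u^\varphi(x)$ and $F(x)=0$. Since $u^\varphi$ is stable, $p_x$ is at least its auxiliary pressure. ∎

Each profile used below is specified by a bounded number of integers of polynomial size, so Lemma 1 covers all of them.

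For a stable state define $T_0=(P-f_c)/\epsilon$, so that $p-f_c=\epsilon(T_0-T)$. We call a column *marked* if

$$T_x\ge T_0-w^2-d_x^2/\lambda.$$

A marked column $x'$ is an *anchor* of $x$ if every column from $x$ to $x'$ has depth at most $\max(d_x,d_{x'})+w$.

**Lemma 2.** In a stable state, let $x<x_1\le x+H/2$. Suppose that either

1. $d_{x_1}\ge d_x+w$, or
2. $x_1\ge x+w$, and all columns from $x$ to $x_1$ have depth less than $d_x+w$.

Then $x$ has an anchor in $(x,x_1+w)$ of depth at least $d_{x_1}-w$. The mirror statement also holds.

*Proof.* We use a profile of Keller–Osserman type [14]. Set $\omega(i)=0$ for $i\le0$, and
$$\omega(i)=\frac{w^3}{(w-i)^2}-w-2i,\qquad 0\le i\le w-2.$$
This function is nondecreasing, and $\omega(w-2)\gg H$ by Eq. (4). For $n\ge3$ the second difference of $n^{-2}$ is at most $8n^{-4}$. Hence $\Delta\omega\le8(\omega+3w)^2/w^3$. The same bound holds for $\omega(|i|)$.

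In case 1 take $\varphi(z)=-\omega(z-x_1)$ on $[x,x_1+w-2]$. In case 2 take $\varphi(z)=-\omega(|z-x_1|)$ on $|z-x_1|\le w-2$. Lemma 1(A) gives a column $x'$ at which $h-\varphi$ is within $w$ of its minimum.

Comparison with $x_1$ gives $d_{x'}\ge d_{x_1}-w$ and $-\varphi(x')\le d_{x'}+w$. Consequently
$$T_{x'}\ge T_0-w^2/\lambda-8(d_{x'}+4w)^2/\lambda^3,$$
so $x'$ is marked. Finally, every column $z$ of the interval with $\varphi(z)\ge\varphi(x')$ has $d_z\le d_{x'}+w$. Together with the hypothesis in case 2, this gives the anchor property. ∎

Given $a_1\le d_x$, define the *gate* on either side of $x$ as the nearest column $x_1$ on that side such that
$$d_{x_1}\ge d_x+w,\qquad\text{or}\qquad |x_1-x|\ge w\ \text{ and }\ d_{x_1}\ge a_1.$$
By Lemma 2, a gate within distance $H/2$ supplies an anchor of depth at least $a_1-w$.

### 4.2 The Pressure under a Rough Front

Let $Q(d)=d(d+1)/2$ and $D=T-T_0+Q(d)$. Direct calculation gives

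$$\nabla^2d=\mathbf 1_{\rm top},\qquad \nabla^2D=d\,\mathbf 1_{\rm top}.\tag{5}$$

Thus $D$ is subharmonic. Its maximum is its value on the reservoir, which we write as

$$bY=Q(Y)-T_0.$$

At a marked column,

$$D_x\ge Q(d_x)-d_x^2/\lambda-w^2,\tag{6}$$

and the right side increases with $d_x$.

Unroll the sheet periodically into the plane. Let $X_t$ be the random walk that, at time intervals of $1/4$, picks one of four directions and moves unless the target is dry. Let $\Lambda_t$ be its time spent at tops. For stopping times $\tau$ no later than its arrival at the reservoir,

$$\Phi(X_0)=\mathbf E\,\Phi(X_\tau)-\mathbf E\int_0^\tau\nabla^2\Phi(X_t)\,dt.\tag{7}$$

In particular, $\mathbf E\Lambda_\tau=\mathbf E\,d(X_\tau)-d(X_0)$. We need three more facts, of which the first two are standard [15].

**Speed.** The Varopoulos–Carne inequality bounds the probability of being at a given site at distance $j$ after $n$ steps by $2e^{-j^2/2n}$. By a union bound, with probability at least $1/2$ the walk needs time at least $cj^2/\ln H$ to travel a distance $j\le H^2$.

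**Resistance.** Start the walk at $z$ and stop it on a set $\Gamma$. Its expected time at any one site is at most the effective resistance from $z$ to $\Gamma$. Deleting bonds increases this resistance. In a full quadrant, the resistance from the corner to distance $j$ is $O(\ln j)$.

**Separation.** Suppose that $D_{x'}\ge M$. By the maximum principle, a path on which $D\ge M$ joins the top of $x'$ to the reservoir. A wet path that starts at the top of $x>x'$ and avoids this path is never adjacent to a dry site in a column to the left of $x'$.

Indeed, suppose it were. Continue it vertically upwards from that dry site and from the top of $x$. The resulting curve cuts the top of $x'$ off from the reservoir, a contradiction.

**Lemma 3.** Let $x'<x<x''$, with $x''-x'\le\rho$ and $D_{x'},D_{x''}\ge M$. Suppose that all columns from $x$ to $x'$, or all columns from $x$ to $x''$, have depth at most $a$, where $a=O(H)$. Then

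$$T_x-T_0\ge M-Q(a)+\frac{c\,(a-d_x)^2}{\ln H}-\tilde O\big(\rho(a+\rho)\big).$$

*Proof.* Assume the depth condition on the left. Start the walk at the top of $x$ and stop it on $\Gamma=\{D\ge M\}$, which contains the reservoir. By separation, it can visit at most $\rho$ different tops.

Let $z$ be its first site at some given depth $a'\ge a$, and consider the quadrant below and to the left of $z$. The columns already visited have depth at most $a'$, and so do those from $x'$ to $x$. Every dry site of the quadrant therefore lies to the left of $x'$.

By separation, $\Gamma$ shields all these sites from $z$. The resistance from $z$ to $\Gamma$ is thus at most $R=C\ln H$. The expected time at tops after reaching $z$ is at most $\rho R$.

Now start from the first site at depth $a$. By Eqs. (5) and (7), the walk reaches depth $a_n=2^n(a+\rho)$ with probability at most $(a+\rho R)/a_n$. There are $O(\ln H)$ relevant values of $n$, so
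$$\mathbf E\int d(X_t)\,d\Lambda_t\le(a+\rho)\rho R+\sum_n\frac{a+\rho R}{a_n}\,2a_n\,\rho R=\tilde O\big(\rho(a+\rho)\big).$$
By Eq. (7), $D\ge M-\tilde O(\rho(a+\rho))$ at that site.

Finally, let $\sigma$ be the first time that the walk from the top of $x$ reaches depth $a$ or $\Gamma$. Applying Eq. (7) to $T$ gives
$$T_x-T_0=\mathbf E D(X_\sigma)-Q(a)+\mathbf E\big[\sigma+Q(a)-Q(d(X_\sigma))\big].$$
The bracket is nonnegative. It is at least $(a-d_x)^2/8$ unless the walk has descended by $(a-d_x)/2$, and in that case the speed bound applies to $\sigma$. ∎

Suppose that $x$ has anchors on both sides within distance $O(\rho)$, where $\rho\ge w$. Let $a'$ be the smaller of their depths. Put $e=\max(a'-d_x,0)$, and let $0\le a_0\le\min(a',d_x)$. Then

$$D_x\ge Q(a_0)+\frac{c\,e^2}{\ln H}-\frac{2d_x^2}{\lambda}-\tilde O\big(\rho(d_x+\rho)\big).\tag{8}$$

To see this, apply Lemma 3 with $a=d_x+e+w$ and with $M$ given by Eq. (6) at depth $a'$. Use the inequalities
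$$Q(a')-Q(a)\ge Q(a_0)-Q(d_x)-wa,\qquad a'^2\le2d_x^2+2e^2.$$
The terms $2e^2/\lambda$ and $\tilde O(\rho e)$ are absorbed by reducing $c$, at a cost $\tilde O(\rho^2)$.

With $a_1=0$, both gates lie within distance $w$. Hence every column of a stable state satisfies

$$D_x\ge-2d_x^2/\lambda-\tilde O\big(w(d_x+w)\big).\tag{9}$$

### 4.3 The Leading Edge

The next lemma is the main step. It shows that a foremost column cannot be near threshold if it is far ahead of the macroscopic pinning height.

**Lemma 4.** Suppose that a stable state with $Y\ge20B$ has a column $x_L$ with $d_{x_L}\le3w$ and $T_{x_L}\le T_0+w^2$. Then $b<B$.

*Proof.* Suppose that $b\ge B$. Define
$$N=Bd-\tfrac12B^2-D,\qquad s(d)=(d+B)\ln\frac{H^2}{d+B},\qquad \mu=\max\frac{N}{s(d)}.$$
We claim that $\mu<B/\sqrt\lambda$.

Assume otherwise, and put $\Phi=\mu s-N\ge0$. On the reservoir $N<0$. At wet sites other than tops,
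$$\nabla^2\Phi\le-\mu/(d+B+1)<0.$$
So $\Phi$ attains its minimum value $0$ at the top of some column $x$. Put $a=d_x$, $A=a+B$ and $r=A/\lambda$, and take gates with $a_1=a-r$.

We use the following observation twice. If a site has $d\le a+r$ and $D\ge a^2/2-\tilde O(A^2/\lambda)$, then

$$N\le-\tfrac12(a-B)^2+\tilde O(A^2/\lambda)\le\tilde O(B^2/\lambda)<\mu s/2.\tag{10}$$

The middle step uses $A^2\le2(a-B)^2+8B^2$.

*Case 1: both gates lie within distance $r$.* Apply Eq. (8) with $\rho=r$ and $a_0=\max(a-2r,0)$. It shows that Eq. (10) holds at the top of $x$. This contradicts $N_x=\mu s$.

*Case 2: one side, say the right, has no gate within distance $r$.* Run the walk from the top of $x$. Stop it at the time $\tau$ when it has moved by $r$ in either coordinate or has entered $\Gamma=\{N\le\mu s/2\}$.

Before $\tau$ it can visit at most $3w$ different tops. On a side with no gate within distance $r$, the only tops of depth greater than $a-r$ in this box are within $w$ of $x$. If there is such a gate on the left, the path from its anchor to the reservoir lies in $\Gamma$ inside the box, by Eqs. (6) and (10). Separation then leaves at most $w$ further accessible tops, next to that gate.

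The expected time at tops before reaching depth $a+w$ is at most $w$. At the first site of that depth, the quadrant below and to the right has no dry site inside the box. The resistance bound therefore gives $\mathbf E\Lambda_\tau=O(w\ln H)$.

Inside the box we have:

- $\Phi\ge\mu A/4$ on $\Gamma$;
- $\nabla^2\Phi\le-\mu/(2A)$ away from tops;
- $\nabla^2\Phi\le2A+2\mu\ln H$ at tops.

With probability at least $1/2$, either the walk ends in $\Gamma$ or $\tau\ge cr^2/\ln H$. Equation (7) now yields
$$0=\Phi_x\ge\frac{c\,\mu A}{\lambda^2\ln H}-C(A+\mu\ln H)\,w\ln H.$$
Since $A/\lambda^2\ge\lambda w$, this forces $\mu=\tilde O(\lambda^2w)=\tilde O(B/\lambda)$. This is again a contradiction, and the claim follows.

By the claim, every wet site at depth $B$ has $T\ge T_0-\tilde O(B^2/\sqrt\lambda)$. Run the walk from the top of $x_L$ to that depth. Equation (7) and the speed bound give
$$T_{x_L}-T_0\ge cB^2/\ln H-\tilde O(B^2/\sqrt\lambda)>w^2,$$
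contrary to the hypothesis. ∎

*Proof of (a).* First consider a state as in Lemma 4. Apply Lemma 2 with $x_1$ a deepest column and $x=x_1-w$. It gives a marked column of depth at least $\max d_x-w$. Equation (6) and $D\le BY$ then imply $\max d_x\le Y/2$.

Green's identity for $T$ and $y$ gives the exact sum rule $\langle T_x\rangle=\langle Q(h)\rangle$. Since $Q(h+d)=Q(h)+Q(d)+hd$, Eq. (9) gives
$$\langle h\,d_x\rangle=bY-\langle D_x\rangle\le BY+2\langle d_x^2\rangle/\lambda+\tilde O(wY).$$
As $h\ge Y/2\ge d_x$, we obtain $Y-\bar h\le3B$.

Now take any state of the invasion with $21B<Y\le2KH$. Let $x_0$ be the column that first reached height $Y$. Apply Lemma 1(B), up to that moment, with
$$\varphi(x)=Y-w-1+3gw(x-x_0)^2,\qquad |x-x_0|\le\xi.$$
It gives an earlier state with a column of height at least $Y-2w-1$ and pressure at least $f_c-7gw$. By Eq. (4), that state satisfies the hypotheses of Lemma 4.

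The mean height only increases. In every state we therefore have

$$Y-\bar h\le21B.\tag{11}$$

Because $Y$ grows in unit steps, Eq. (11) also shows that the restriction $Y\le2KH$ includes all states with $\bar h\le KH$.

For the front stopped at a fixed $P>f_c$, choose $K$ large and let $T_0$ correspond to this $P$. All earlier advances had smaller marginal pressures, so Lemma 4 gives $Y\le\sqrt{2T_0}+3B$. In the stopped state, Eq. (6) at any marked column gives $Q(Y)\ge T_0-w^2$. With Eq. (11), these bounds give the stated mean height. ∎

### 4.4 Lateral Correlations

*Proof of (b).* Put $d_*=\lambda^2B$. By Eq. (11), at most a fraction $21/\lambda^2$ of the columns have depth greater than $d_*$. By Eq. (9), every advance made at depth at most $d_*$ has $p_x\le f_c+\epsilon d_*^2$.

Fix a state and a column $x$ with $d_x\le d_*$. Put $\kappa=\epsilon d_*^2+2g_jw_j$ and $n=\lceil\sqrt{2d_*/\kappa}\rceil$, and define
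$$\varphi(x+i)=h(x)+w_j+\tfrac12\kappa\, i(2n-i),\qquad0\le i\le n.$$
The initial and end conditions of Lemma 1(B) hold up to the present state.

The advance described there would have occurred at depth at most $d_*$, with $p_x\ge f_c+\kappa-g_jw_j$. This is impossible. Hence $h\le\varphi+w_j$ on the interval, and
$$h(x+j)-h(x)\le2w_j+\kappa nj.$$
This also holds for $j>n$, since then $\kappa nj\ge d_*$.

As $\kappa\le\lambda^{O(1)}j^{\chi-2}$, the right side is at most $\lambda^{O(1)}(j\xi)^{\chi/2}$. The mirror argument from $x+j$ bounds the opposite difference. ∎

### 4.5 A Lower Bound on the Width

Put $\delta=\epsilon\lambda B^2=\lambda^9\xi^{\chi-2}$.

**Lemma 5.** There is $w_0=H^\gamma\lambda^{-O(1)}$ such that the following holds with probability tending to one. Let $h$, with values in $[0,2KH]$, be stable at the uniform pressure $f_c-\delta$ on an interval $J$ of $\xi$ columns. Then $\sum_J|h-t|\ge\xi w_0$ for every real $t$.

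*Proof.* Put
$$j_1=\xi\lambda^{-11/(2-\chi)},\qquad j_2=j_1\lambda^{-4},\qquad n=\xi/\lambda^2.$$
For $i=1,2$, abbreviate $g_{j_i}$ and $w_{j_i}$ to $g_i$ and $w_i$.

Call $x$ *soft at level $y$* if $h(x)\ge y+j_1^\chi/\lambda$ for every configuration that is at least $y$ on $[x-n,x+n]$ and is stable inside this interval at pressure $f_c-\delta$. This event depends only on the disorder in the interval.

To bound its probability, take $u^\varphi$ at gradient $g_1$, with
$$\varphi(z)=y-2\delta/g_1-\tfrac12\delta(z-x)^2.$$
On any such configuration $h$, the auxiliary pressure is at most $f_c-\delta$. Also $\delta n^2/2\gg w_1$, so $u^\varphi\le y$ at both ends, except with probability smaller than any power of $H$. Minimality then gives $u^\varphi\le h$ on the interval.

By Eq. (3) and the Paley–Zygmund inequality, $Z_{g_1}(0)\ge2j_1^\chi/\lambda$ with probability at least $H^{-o(1)}$. Since $\delta/g_1=j_1^\chi/\lambda^2$, the column $x$ is soft with probability at least $2/\lambda$.

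Split the middle quarter of $J$ into residue classes modulo $2n+1$. Each class gives at least $c\lambda^2$ independent trials. Chernoff's inequality and a union bound show that at least $\xi/(4\lambda)$ of these columns are soft, for every $J$ and every integer $|y|\le H^2$.

Now let $y$ be an integer median of $h$ on $J$, and suppose that $\sum_J|h-y|<w_2j_2/2$. Call a column *regular* if $|h-y|\le w_2$. Fewer than $j_2/2$ columns are irregular, so consecutive regular columns $x_-<x_+$ are at most $j_2$ apart.

Suppose that $h<y-3w_2$ somewhere between them. Lemma 1(A), with $\varphi(z)=g_2w_2(z-x_-)^2$, would give $f_c-\delta\le f_c-g_2w_2$. This is false, since $g_2w_2>\delta$. Thus $h\ge y-3w_2$ on the middle half of $J$.

Every column of the middle quarter that is soft at level $y-3w_2$ is then irregular, because $j_1^\chi/\lambda\gg w_2$. There are at least $\xi/(4\lambda)\gg j_2$ of them, a contradiction. A median minimises $\sum_J|h-t|$, so the lemma holds with $w_0=w_2j_2/(2\xi)$. ∎

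*Proof of (c).* Label the states by $t=\bar h$, which increases in steps of $1/L$. Fix a column $x_0$ and an integer level $y\in[H+50B,2H-50B]$. We claim that some state with $|t-y|\le22B$ satisfies

$$\sum_{|x-x_0|\le2\xi}|h(x)-t|\ge\xi w_0.\tag{12}$$

Take $\varphi(x)=y+100B(x-x_0)^2/\xi^2$ on $|x-x_0|\le\xi$, and follow the invasion up to $t=y+21B$. By Eq. (11), the ends remain below $\varphi-w$. If $h\le\varphi+w$ still holds at this time, then $h\le y+7B$ for $|x-x_0|\le\xi/4$, and Eq. (12) follows.

Otherwise, Lemma 1(B) and Eq. (11) give a state with $|t-y|\le22B$ and a column $x$ of the interval with
$$d_x\le43B,\qquad T_x\le T_0+O(\lambda^2w^2).$$

Suppose that both sides of $x$ had a column within distance $\xi$ of depth at least $d_x+B$. Lemma 2 and Eq. (8), with $a_0=d_x$ and $\rho=w$, would give $T_x-T_0\ge cB^2/\ln H$, which is too large. So on one side all columns within distance $\xi$ have depth at most $44B$.

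Suppose next that both sides had a top within distance $\xi$ with $T\ge T_0+\lambda B^2$. Lemma 3 would give $T_x-T_0\ge\lambda B^2-O(B^2)$, which is again too large.

Hence the pressure is at least $f_c-\delta$ on $\xi$ consecutive tops next to $x$. Lemma 5 now proves Eq. (12).

Either the positive or the negative part of $h-t$ contributes at least half of the sum in Eq. (12). Heights never decrease. In the first case the sum therefore stays above $\xi w_0/4$ during the following interval of length $w_0/20$ in $t$. In the second case it does so during the preceding interval.

Each cell of $5\xi$ columns and duration $50B$ thus contributes at least $c\,\xi w_0^2$ to $\int\sum_x|h-t|\,dt$. Summing over disjoint cells, the average width is at least
$$c\,w_0^2/B=H^\gamma\lambda^{-O(1)}.\qquad∎$$

## 5 Summary and Perspective

Fluid conservation confines an evaporating front even in a very wide sheet. The scale is set by the loss of liquid within the rough zone itself. The three predictions compare as follows.

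| Restoring pressure | Lateral length | $\gamma$ | $\gamma$ for $\chi=5/4$ |
|---|---|---|---|
| Mean gradient [1] | $H^{1/2}$ | $\chi/2$ | $5/8$ |
| Linearised evaporation | $H^{2/3}$ | $2\chi/3$ | $5/6$ |
| Full Darcy problem | $H^{2/(2+\chi)}$ | $2\chi/(2+\chi)$ | $10/13$ |

A front pinned by gravity has $g\sim1/H$, and hence $\gamma=\chi/2$ by Eq. (3). The same medium therefore becomes rougher, by a power of $H$, when evaporation holds the front at the same height.

The result has three limits.

- It expresses $\gamma$ in terms of $\chi$. It does not prove Eq. (3) or the value $\chi=5/4$.
- It concerns slow extremal invasion, without the viscous flow caused by the front's own motion. It therefore leaves Eq. (1) open for a freely rising front. The upper bounds hold for every state, while the lower bound is an average over heights.
- The line tension is harmonic and there are no overhangs. Anharmonic terms [16] or overhangs [17] change the universality class. In particular, the theorem does not describe the paper experiments of Ref. [2], for which $\chi<1$.

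A direct test would be to pin a super-rough front once by gravity and once by evaporation. The two width exponents should satisfy $\gamma_{\rm evap}=2\gamma_{\rm grav}/(1+\gamma_{\rm grav})$, with no adjustable parameter.
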